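# A Quasi-Polynomial-Time Approximation Scheme for Strongly Connected Steiner Subgraph in Planar and Minor-Free Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly Connected Steiner Subgraph asks for a cheapest subgraph of a digraph in which $k$ given terminals reach one another. The standard algorithms for weighted instances buy an out-tree and an in-tree separately, so they lose a factor of two even when both trees are optimal. In planar digraphs this gives ratio $O(\log k)$, and ratio $2$ when every vertex is a terminal.

We give a deterministic $(1+\varepsilon)$-approximation running in $n^{\tilde O(\varepsilon^{-4}\log^5 n)}$ time for every class of digraphs that excludes a fixed minor. Both arcs and vertices may have costs. More generally, we obtain a quasi-polynomial-time approximation scheme for Directed Steiner Network whenever polylogarithmically many vertices cover all demand pairs. Without a restriction on the demands, that problem is APX-hard in minor-free digraphs. Our algorithm resembles in outline the separator framework of Bentert, Fomin, and Golovach for small patterns, which builds on work of Nederlof.

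## 1 Introduction

Network design in undirected planar graphs is well understood. Steiner Tree and Steiner Forest have polynomial-time approximation schemes [BKM09, BHM11], and Cohen-Addad [Coh22] gave a quasi-polynomial-time approximation scheme (QPTAS) for Steiner Tree in minor-free graphs.

Progress on digraphs is more recent. Friggstad and Mousavi [FM23] found an $O(\log k)$-approximation for Directed Steiner Tree with $k$ terminals in planar digraphs. Polylogarithmic ratios followed for related rooted problems [CJKZZ24] and for arbitrary demand pairs [CJ25]. In general digraphs, Directed Steiner Tree has an $O(\log^2k/\log\log k)$-approximation in quasi-polynomial time [GLL19].

In Strongly Connected Steiner Subgraph, every terminal must reach every other terminal. Exact algorithms take $n^{O(k)}$ time in general [FR06] and $f(k)\,n^{O(\sqrt k)}$ time in planar digraphs [CFHM20]. To approximate the problem, one picks a terminal and unites a tree directed away from it with a tree directed towards it. This doubles the ratio for Directed Steiner Tree. If all vertices are terminals, both trees can be computed exactly, which gives the $2$-approximation of Frederickson and JáJá from 1981 [FJ81]. Better ratios exist for unit costs [Vet01].

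For arbitrary costs, we know of no ratio below $2$, even for spanning instances in planar digraphs and even in quasi-polynomial time. Better algorithms for single trees do not remove this barrier, because the loss comes from ignoring what the two trees could share. We therefore ask:

> Can strong connectivity in weighted planar digraphs be approximated within a factor below two, or even within $1+\varepsilon$?

We show that in quasi-polynomial time the answer is yes, for all minor-free classes.

### 1.1 Our Results

We give an approximation scheme for a problem that we call $q$-Hub Steiner Network. It asks for $q$ directed Steiner trees, each oriented away from or towards its own hub, whose *union* is as cheap as possible. The case $q=1$ is Directed Steiner Tree. Our subject is $q\ge2$, where the trees interact. The consequences are summarized below, and Section 2 defines the problems.

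**Theorem 1.** *Fix $h$ and let $0<\varepsilon\le1$. In $K_h$-minor-free digraphs with non-negative arc and vertex costs, the following problems have deterministic $(1+\varepsilon)$-approximations running in $n^{\tilde O(\varepsilon^{-4}\log^5n)}$ time:*

- *Strongly Connected Steiner Subgraph,*
- *Strongly Connected Spanning Subgraph,*
- *Minimum Equivalent Digraph.*

*The same ratio is achievable in $n^{\tilde O(q^{10}\varepsilon^{-4}\log^5n)}$ time for Directed Steiner Network if some set of $q$ vertices meets every demand pair.*

In particular, the first three problems are not APX-hard in these classes unless NP has quasi-polynomial-time algorithms. Section 4.2 shows that some restriction on the demands is necessary in the last statement. Our algorithms do not run in polynomial time, and we have not optimized the exponents.

### 1.2 Our Methods

Our algorithm resembles in outline the framework of Bentert, Fomin, and Golovach [BFG26], which builds on Nederlof [Ned20]; see also [MPP26]. It finds small weighted patterns in planar graphs, and we borrow its terminology for two features.

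- The recursion solves a *request variant*, which prescribes how a partial solution behaves on a set of portals.
- It tries a whole family of balanced separators, one of which suits the unknown optimum. That separator may be very large. It consists of a few *heavy* vertices that the solution uses freely, *light* vertices that it uses sparingly, and *discarded* vertices that it avoids.

Our solutions have unbounded size, so we measure cost rather than cardinality and construct a different family. Heavy vertices become portals. Light vertices form a few cheap directed paths, which both sides buy. Discarded vertices meet only parts of the solution that are cheap enough to copy to both sides. There are three obstacles.

First, buying a directed path $P$ does not make the two sides independent. The route from the hub to the start of $P$ may cross $P$ many times, and then neither side may assume that $P$ has been reached. Call the distance of a vertex from the hub its *time*. If all crossings of $P$ have nearly the same time, the difficulty disappears. We copy a short piece of the route leading to the first crossing on $P$, starting at a portal that is earlier than every crossing.

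Second, times depend on the unknown optimum. We measure them after multiplying all costs outside the optimum by a polylogarithmic factor $t$. Shortest routes then spend little outside the optimum. Moreover, times along these routes can be estimated from polylogarithmically many guessed values. We call the estimates *clocks*.

The third obstacle is specific to several trees: the routes of one tree can sweep through the clock of another. Let $L$ be roughly the optimal cost. To get within distance $L/x$ of all terminals we need about $x$ routes, and each may pass through $x$ time intervals of length $L/x$. This makes $x^2$ pieces. A separator meets about $x$ of them and pays $L/x$ for each, so nothing is gained. We therefore arrange the routes in levels. Level $i$ has $O(2^i)$ routes and its own clock, whose range is only $O(L/2^i)$. Separator paths of level $i$ respect the clocks of levels at least $i$ and avoid the routes of earlier levels. With $x=t^3$, the number of pieces drops from $t^6$ to $\tilde O(t^4)$.

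Some other ingredients have earlier sources. Separators made of root paths appear in [Tho04, AG06], and Friggstad and Mousavi [FM23] buy $O(m)$ such paths when there are $m$ roots. Our $O(\sqrt m)$ bound is modelled on the Voronoi separators of Marx and Pilipczuk [MP22] and uses a tree–cotree decomposition [Epp03]. Sampling from the optimum to find cheap separators of short description comes from the approximation schemes in [AHW19, PLW18].

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$ and $n=|V|$. Logarithms have base $2$. Hidden constants may depend on $h$, and $\tilde O$ also hides factors polylogarithmic in its argument. Minors, components, and forests of a digraph refer to its underlying undirected graph. In a rooted forest, every vertex is its own ancestor, and a ***root path*** joins a vertex to the root of its tree.

### 2.1 Problem Definitions

> **$q$-Hub Steiner Network**
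> **Input:** A digraph $G=(V,A)$, costs $c\colon V\to\mathbb Q_{\ge0}$, and $q$ *commodities*. Commodity $j$ has a hub $r_j\in V$, a direction (out or in), and terminals $X_j\subseteq V$.
> **Task:** Find a cheapest $H\subseteq V$ containing all hubs such that $G[H]$ has a $j$-path from $r_j$ to every $x\in X_j$, for all $j\in[q]$.

A ***$j$-step*** traverses an arc forwards if commodity $j$ has direction out, and backwards otherwise. A ***$j$-path*** consists of $j$-steps. A vertex is ***$j$-reachable*** if a $j$-path leads to it from $r_j$.

The remaining problems ask for a cheapest subgraph under arc and vertex costs.

- In Strongly Connected Steiner Subgraph, all given terminals must reach one another.
- Strongly Connected Spanning Subgraph is the case where every vertex is a terminal.
- In Minimum Equivalent Digraph, the subgraph must be spanning and have the same reachability relation as $G$.
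- In Directed Steiner Network, it must contain a directed path from $a$ to $b$ for each given demand pair $(a,b)$.

### 2.2 Request Variants

The digraph, hubs, and directions stay fixed during the recursion. A request describes which terminals remain to be served and which connections the rest of the solution provides.

**Definition 1.** A ***request*** $Q=(B,E,X_1,\dots,X_q)$ consists of a ***portal set*** $B\subseteq V$ containing all hubs, ***promised arcs*** $E\subseteq B\times B$, and sets $X_j\subseteq V$. A set $H\subseteq V$ ***solves*** $Q$ if, for all $j$, every vertex of $X_j$ is $j$-reachable in $G[H\cup B]+E$. The least cost $c(H)$ of a solution is $\operatorname{opt}(Q)$, which is $\infty$ if there is none. We put $U(Q)=(X_1\cup\dots\cup X_q)\setminus B$.

Thus portals are free. The digraph $G+E$ need not be minor-free.

**Definition 2.** A ***split*** of $Q$ consists of a partition $(V_1,V_2)$ of $V$ and a set $B'\supseteq B$. For $H_1,H_2\subseteq V$, form $\Gamma(H_1,H_2)$ as follows. Take disjoint copies of $G[H_1\cup B']$ and $G[H_2\cup B']$, called the ***sides***, identify the two copies of each vertex of $B'$, and add $E$.

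The pair $(H_1,H_2)$ ***solves the split*** if, for all $j$ and $a\in\{1,2\}$, every vertex of $X_j\cap V_a$ has a copy in side $a$ that is $j$-reachable in $\Gamma(H_1,H_2)$. Its cost is $c(B'\setminus B)+c(H_1)+c(H_2)$.

If $(H_1,H_2)$ solves a split of $Q$, then $H_1\cup H_2\cup(B'\setminus B)$ solves $Q$.

### 2.3 Results Used in our Algorithm

The first result handles the base case of the recursion.

**Theorem 2** ([FR06]). *Directed Steiner Network with $p$ demand pairs and non-negative arc and vertex costs can be solved exactly in $(np)^{O(p)}$ time in arbitrary digraphs.*

**Theorem 3** ([AST90]). *Every $N$-vertex $K_h$-minor-free graph with non-negative vertex weights has a set of at most $h^{3/2}\sqrt N$ vertices whose removal leaves components of at most half the total weight.*

Call a graph ***$\kappa$-embeddable*** if it is a union $G_0\cup G_1\cup\dots\cup G_p$ with $p\le\kappa$ such that the following hold.

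- $G_0$ is embedded in a closed surface of Euler genus at most $\kappa$.
- The *vortices* $G_1,\dots,G_p$ are vertex-disjoint, and each has its own closed disc in the surface. The discs are disjoint.
- The disc of $G_i$ meets the drawing of $G_0$ exactly in the vertices $x_1,\dots,x_b$ of $V(G_0)\cap V(G_i)$, which lie on its boundary in this order.
- $G_i$ has a path decomposition $(Y_1,\dots,Y_b)$ with $x_a\in Y_a$ and $|Y_a|\le\kappa$ for all $a$.

The *torso* of a bag in a tree decomposition is the graph induced by the bag, with its intersection with each neighbouring bag made into a clique.

**Theorem 4** ([RS03]). *For every $h$ there is $\kappa\ge1$ such that every $K_h$-minor-free graph has a tree decomposition in which neighbouring bags share at most $\kappa$ vertices and every torso becomes $\kappa$-embeddable after deleting at most $\kappa$ vertices.*

We fix this $\kappa$. Theorem 4 is needed only in the analysis. We also use the following standard shifting argument.

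**Lemma 1.** *Consider a rooted tree with non-negative edge lengths of sum at most $\Lambda$, and let $a>0$. There is a set of at most $1+\Lambda/a$ vertices, including the root, such that every vertex is at distance at most $a$ from its nearest ancestor in the set. We call it an **$a$-net**.*

*Proof.* Choose $\theta\in[0,a)$ uniformly at random. Select the root and each $v$ for which the interval $(\operatorname{depth}(\operatorname{parent}(v)),\operatorname{depth}(v)]$ meets $\theta+a\mathbb Z$. The distance condition always holds, and in expectation at most $\Lambda/a$ non-roots are selected. ∎

## 3 The Framework

We state the main theorem now and prove it in Section 3.5.

**Theorem 5.** *For fixed $h$ and $0<\varepsilon\le1$, $q$-Hub Steiner Network in $K_h$-minor-free digraphs has a deterministic $(1+\varepsilon)$-approximation running in $n^{\tilde O(q^{10}\varepsilon^{-4}\log^5n)}$ time.*

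Most of the work lies in one step of the recursion.

**Lemma 2** (Splitting). *There is a constant $\beta=\beta(h)$ with the following property. Let $t\ge\max(2,\ln n)$ be a power of two and put $\delta=\beta q^2\log^3(t)/t$. Let $Q$ be a request with $|B|\le t^3$, $|U(Q)|\ge2$, and $0<\operatorname{opt}(Q)<\infty$. In $(nt)^{O(q^2t^4\log^2t)}$ time one can compute a family of partitions $(V_1,V_2)$ of $V$ such that:*

1. *Every member satisfies $|U(Q)\cap V_a|\le\frac23|U(Q)|$ for $a=1,2$.*
2. *For some member and some $B'\supseteq B$ with $|B'\setminus B|\le\delta t^3$, the resulting split has a solution of cost at most $(1+\delta)\operatorname{opt}(Q)$.*

Section 3.1 proves a separator lemma for undirected graphs. Sections 3.2 to 3.4 then prove Lemma 2.

### 3.1 Separators from Root Paths

We first treat one piece of the decomposition in Theorem 4. The idea is to cut the surface into $O(m)$ regions, each bounded by a constant number of root paths, and to apply Theorem 3 to the regions.

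**Lemma 3.** *Let $G$ be $\kappa$-embeddable, let $F$ be a rooted forest in $G$ with $m\ge1$ trees, and give $V(F)$ non-negative weights. There is a union $S$ of $O(\sqrt m)$ root paths of $F$ such that each component of $G[V(F)]-S$ has at most half the total weight.*

*Proof.* Place a new vertex, the *centre*, in the disc of each non-empty vortex, and join it by *spokes* to $x_1,\dots,x_b$. By adding vertices and edges, extend the resulting embedded graph to a simple triangulation $\Theta$ of the surface. *Sector $a$* of a centre consists of its incident edges from the spoke to $x_a$ up to, but excluding, the next spoke.

*A spanning forest.* Define a rooted spanning forest $F_0$ of $\Theta$. Each centre is a root with children $x_1,\dots,x_b$. Every other vertex of $V(F)\cap V(G_0)$ keeps its parent from $F$, or stays a root. This is possible because such a vertex lies in no vortex. Attach all remaining vertices one at a time as leaves. Then $F_0$ has at most $m+\kappa$ trees, and the vertices of $F$ on any root path of $F_0$ lie on a single root path of $F$.

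*Moving the weights to faces.* For $v\in V(F)$, let $I(v)$ consist of the edges of $\Theta$ incident with $v$, together with the edges of sector $a$ for every vortex bag $Y_a$ containing $v$. The duals of the edges in $I(v)$ form a non-empty connected subgraph of the dual of $\Theta$. Indeed, the bags containing $v$ are consecutive, and if $v=x_a$, then the spoke to $x_a$ lies in both parts of $I(v)$. If $u,v\in V(F)$ are adjacent in $G$, then $I(u)\cap I(v)\neq\emptyset$. Put the weight of $v$ on a face incident with an edge of $I(v)$.

*Regions.* The boundary of a set of faces is a subgraph with even degrees, so the forest $F_0$ contains no non-empty boundary. Hence the dual has a spanning tree $T^*$ that uses no edge dual to $F_0$. By Euler's formula, at most $m+2\kappa$ edges are neither in $F_0$ nor dual to $T^*$.

Mark the faces incident with these edges, and mark a weighted centroid of $T^*$. Root $T^*$ and close the marked set under lowest common ancestors. A *region* is a marked face or a component of $T^*$ minus the marked faces. Since $T^*$ has maximum degree at most three, there are $O(m)$ regions. An unmarked region has at most half the weight and is left by at most two edges of $T^*$.

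Thus the boundary of any region has at most three edges outside $F_0$. The boundary has even degrees, so each of its edges in $F_0$ has an end of one of these three edges below it in $F_0$. Consequently, the boundary is contained in these three edges and the at most six root paths to their ends. At most nine of its edges are incident with centres, since centres are roots.

*The separator.* Contract each region in the dual. The result has Euler genus at most $\kappa$ and so excludes a fixed clique minor. By Theorem 3, we can choose $O(\sqrt m)$ regions whose removal leaves components of at most half the weight. Call the boundary edges of the chosen regions *cut*.

If $I(v)$ contains a cut edge, then $v$ is an end of a cut edge or lies in the bag of a sector containing a cut edge. The vertices of the first kind lie on $O(\sqrt m)$ root paths of $F$, and there are $O(\sqrt m)$ vertices of the second kind. Let $S$ be a union of $O(\sqrt m)$ root paths covering both kinds.

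Consider a component of $G[V(F)]-S$. The faces incident with the sets $I(v)$ of its vertices are connected in the dual through uncut edges. So they lie in one component left by the chosen regions, or in one chosen region. In the latter case that region has at least two faces and is therefore unmarked. In both cases the weight is at most half the total. ∎

**Lemma 4.** *Let $G$ be $K_h$-minor-free, with non-negative vertex weights $w$ of sum $1$. There is a set $Z$ of at most $\kappa$ vertices such that, for every rooted forest $F$ in $G-Z$ with $m$ trees, some union $S$ of $O(\sqrt m)$ root paths leaves only components of weight at most $\frac12$ in $G[V(F)]-S$.*

*Proof.* In the decomposition of Theorem 4, choose a bag $Y$ such that every component $C$ of $G-Y$ has weight at most $\frac12$. The neighbourhood $N(C)$ is a clique of size at most $\kappa$ in the torso of $Y$. Let $Z$ be the set deleted from this torso, and let $G'$ be the $\kappa$-embeddable remainder.

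Given $F$, define a forest $F'$ on $V(F)\cap Y$ by taking as parent the nearest proper ancestor in $Y$. This is a forest in $G'$. A tree of $F$ rooted in $Y$ contributes one root, and a tree rooted in $C$ contributes at most $|N(C)|$. So $F'$ has at most $\kappa m$ trees. If it is empty, take $S=\emptyset$.

For $v\in V(F')$ let $w'(v)=w(v)+\sum_{C:\,v\in N(C)}w(C)$. These weights sum to at most $\kappa$. We remove root paths from $G'[V(F')]$ in rounds. In a round, for each remaining component of $w'$-weight above $\frac12$, apply Lemma 3 to $F'$ with the weights outside that component set to zero. After $\lceil\log 2\kappa\rceil$ rounds of at most $2\kappa$ applications each, no such component remains. Extend all removed paths to root paths of $F$ to obtain $S$.

Let $J$ be a component of $G[V(F)]-S$. If $J$ avoids $Y$, then $w(J)\le\frac12$. Otherwise $J\cap Y$ is connected in $G'[V(F')]-S$, and each $C$ that meets $J$ has a neighbour in $J\cap Y$. Hence $w(J)\le w'(J\cap Y)\le\frac12$. ∎

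### 3.2 Routes and Clocks

Fix $Q$ and $t$ as in Lemma 2, and let $H\subseteq V\setminus B$ be an optimal solution. Since portals are free, we set $c(v)=0$ for $v\in B$ throughout the proof of that lemma.

Round $c(H)$ up to a multiple $L$ of the largest vertex cost in $H$. Then $c(H)\le L\le2c(H)$, and there are at most $n^2$ candidates for $L$. Put
$$s=L/t^3,\qquad \lambda=3\log t+1,\qquad d=q\lambda,\qquad D_i=2L/2^i\quad(0\le i\le\lambda).$$
Note that $D_\lambda=s$. We use two length functions:
$$\bar\ell(v)=\begin{cases}s&v\in B,\\ t\,c(v)&v\notin B,\end{cases}\qquad\qquad \ell(v)=\begin{cases}c(v)&v\in H,\\ \bar\ell(v)&v\notin H.\end{cases}$$
They satisfy $c\le\ell\le\bar\ell\le t\ell$, and $\bar\ell$ can be computed from $L$ without knowing $H$. The length of a step is the length of the vertex it enters, so the length of a path omits its first vertex. Paths in this subsection lie in $G+E$.

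**Routes.** For each $j$, choose a tree $T_j$ of $j$-paths in $G[H\cup B]+E$ that is rooted at $r_j$ and contains $X_j$. Its total $\ell$-length is at most $L+|B|s\le2L$. Let $W_{j,0}=\{r_j\}$. For $i\in[\lambda]$, let $W_{j,i}$ be a $D_i$-net of $T_j$ under $\ell$, so that $|W_{j,i}|\le2^{i+1}$.

We define the ***$(j,i)$-routes***, and call $i$ their ***level***.

- For $i\in[\lambda]$ and each $w\in W_{j,i}$, take an $\ell$-shortest $j$-path from the set $W_{j,i-1}$ to $w$. Its length is at most $D_{i-1}$. These are the ***trunk routes***. They may leave $H\cup B$.
- For $i=\lambda+1$ and each $v\in V(T_j)$, take the path in $T_j$ to $v$ from its nearest ancestor in $W_{j,\lambda}$. Its length is at most $s$.

The first vertex of a $(j,i)$-route is $r_j$ or the last vertex of a $(j,i-1)$-route. For each $j$ and $i\in[\lambda]$,
$$\text{(number of $(j,i)$-routes)}\cdot D_{i-1}\le 8L=8t^3s.\tag{1}$$
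Let $H^+$ be the set of vertices on routes. A vertex of $H^+\setminus(H\cup B)$ is a non-initial vertex of a trunk route and has length $t\,c(v)$. Therefore (1) gives
$$c(H^+)\le c(H)+8dL/t.\tag{2}$$

**Clocks.** For $i\in[\lambda]$, let $\tau_{j,i}(v)$ be the $\ell$-distance from $W_{j,i-1}$ to $v$ along $j$-paths. Choose an $s$-net under $\bar\ell$ on every $(j,i)$-route, and let $N_{j,i}$ be the union of these nets. A route has $\bar\ell$-length at most $tD_{i-1}$, so (1) yields $|N_{j,i}|\le16t^4$. Define the ***clock***
$$\varphi_{j,i}(v)=\min\Big\{D_{i-1},\ \min_{y\in N_{j,i}}\big(s\lceil\tau_{j,i}(y)/s\rceil+\overline{\operatorname{dist}}_j(y,v)\big)\Big\},$$
where $\overline{\operatorname{dist}}_j$ is the $\bar\ell$-distance along $j$-paths. Given $L$, the clock is determined by $N_{j,i}$ and one integer between $0$ and $2t^3$ for each element of $N_{j,i}$.

For $i\in[\lambda+1]$, give a step from $u$ to $v$ the ***level-$i$ length***
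$$\mu_i(u,v)=c(v)+\sum_{j'\in[q]}\ \sum_{i'=i}^{\lambda}\big|\varphi_{j',i'}(u)-\varphi_{j',i'}(v)\big|.$$
A path that is short under $\mu_i$ is cheap, and all clocks of level at least $i$ are nearly constant on it. The next lemma says that a clock is accurate on its own routes, and that trunk routes are not too long in this new sense.

**Lemma 5.** *Let $R$ be a $(j,i)$-route with $i\in[\lambda]$.*

1. *Every $v\in R$ satisfies $\tau_{j,i}(v)\le\varphi_{j,i}(v)\le\tau_{j,i}(v)+2s$.*
2. *The $\mu_i$-length of $R$ is at most $5td\,D_{i-1}$.*

*Proof.* The lower bound in part 1 follows from $\tau_{j,i}(v)\le D_{i-1}$, from $\ell\le\bar\ell$, and from the triangle inequality. For the upper bound, take the nearest net vertex $y$ at or before $v$ on $R$. As $R$ is a shortest path, $\tau_{j,i}(y)\le\tau_{j,i}(v)$. Also $\overline{\operatorname{dist}}_j(y,v)\le s$, and rounding adds at most $s$.

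For part 2, write $R=v_0v_1\dots v_p$ and $D=D_{i-1}$. Let $\varphi=\varphi_{j',i'}$ with $i'\ge i$. Its values lie in $[0,D]$, and $\varphi(v)\le\varphi(u)+\bar\ell(v)$ for every $j'$-step from $u$ to $v$.

Consider the step from $v_a$ to $v_{a+1}$. If $j$ and $j'$ have the same direction, it increases $\varphi$ by at most $\bar\ell(v_{a+1})$. Otherwise it decreases $\varphi$ by at most $\bar\ell(v_a)$. So along $v_1\dots v_p$, either the total increase or the total decrease is at most $tD$. These two totals differ by at most $D$, and the first step changes $\varphi$ by at most $D$. Hence $\varphi$ has total variation at most $2tD+2D\le4tD$ on $R$. There are at most $d$ clocks to consider, and the costs contribute at most $D$. ∎

### 3.3 The Family of Separators

We now build a forest that has few roots and a short description, and apply Lemma 4 to it. Give each vertex of $U=U(Q)$ weight $1/|U|$ and all other vertices weight zero. Let $Z$ be the set from Lemma 4 for $G$, without the promised arcs. Let $\Sigma$ consist of one spanning tree of each component of $G-Z$. Here and below, the algorithm breaks ties by a fixed rule.

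**Shrubs.** Every component of $T_j-(W_{j,\lambda}\cup B\cup Z)$ has a top vertex, whose parent lies in the deleted set. If that parent is in $Z$, call the component a ***shrub***. There may be too many shrubs to give each a root, so we select a sample.

The shrubs of all commodities have total cost at most $qL$. Make $\lceil3qt^3\ln n\rceil$ independent draws, each picking a given shrub with probability its cost divided by $qL$, and nothing with the remaining probability. If a path meets shrubs of total cost at least $s$, the probability that none of them is drawn is at most $n^{-3}$. The forest $\Sigma$ has at most $n^2$ paths. Since $t\ge\ln n$, we can therefore fix $O(qt^4)$ ***selected*** shrubs such that
$$\text{a path of $\Sigma$ that meets no selected shrub meets shrubs of total cost less than $s$.}\tag{3}$$

**Roots.** Let $M$ consist of those of the following vertices that are not in $Z$:

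- for each trunk route, of level $i$ say, an $s$-net of it under $\mu_i$, together with the successors on the route of its vertices in $Z$;
- the vertices of $B$ and of all sets $W_{j,\lambda}$;
- the top vertices of the selected shrubs;
- one vertex of $U$ from the component of $G-Z$ of weight above $\frac12$, if there is such a component.

Then $M\subseteq H^+\cup B$. By Lemma 5, a trunk route of level $i$ contributes $O(td\,D_{i-1}/s)$ roots. Summing with (1) gives $|M|=O(d^2t^4)$.

**The forest.** Start with $F=M$, with every vertex a root. For $i=1,\dots,\lambda+1$, perform two ***phases of level $i$***, the first traversing arcs forwards and the second backwards. In a phase, run Dijkstra's algorithm in $G-Z$ under $\mu_i$, with all current vertices of $F$ as sources. Attach every new vertex at distance at most $s$ to its predecessor in this search.

In a ***final phase***, repeatedly attach a vertex outside $F$ to a $\Sigma$-neighbour in $F$. At the end, $F$ spans every component of $G-Z$ that contains a root.

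**Lemma 6.** *For $i\in[\lambda]$, after the phases of level $i$, every vertex of a level-$i$ route lies in $V(F)\cup Z$. After the phases of level $\lambda+1$, so does every vertex of $T_j$ that is not in an unselected shrub of $T_j$.*

*Proof.* Let $v\notin Z$ lie on a trunk route of level $i$. Let $y$ be the last vertex at or before $v$ that is in the route's $\mu_i$-net, is in $B$, or succeeds a vertex of $Z$. The subpath from $y$ to $v$ avoids $Z$, since the successor of a vertex in $Z$ would be a later choice for $y$. So $y\in M$. The subpath uses no promised arc, since such an arc has both ends in $B$. Its $\mu_i$-length is at most $s$, so $v$ is in $F$ after the phase with the appropriate direction.

The vertices of $W_{j,\lambda}\cup B$ lie in $M\cup Z$. Let $v$ be in a component of $T_j-(W_{j,\lambda}\cup B\cup Z)$. If this component is not a shrub, the parent of its top vertex is in $M$. If it is a selected shrub, its top vertex is in $M$. In either case, the tree path from that root to $v$ lies in $G-Z$ and is part of a route of level $\lambda+1$. Its $\mu_{\lambda+1}$-length is therefore at most $s$. ∎

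**The separator.** Lemma 4 provides $O(\sqrt{|M|})=O(dt^2)$ root paths of $F$. Let $S$ be their union together with $Z$. A component of $G-Z$ without a root has weight at most $\frac12$. So every component of $G-S$ has weight at most $\frac12$. We distinguish three kinds of vertices in $S$.

- The vertices of $Z$ and the roots of the chosen paths are ***heavy***.
- The vertices that a chosen path gained in one phase of level $i$ form a ***light segment*** of level $i$. There are $O(\lambda dt^2)$ light segments.
- The vertices that a chosen path gained in the final phase form a ***discarded segment***.

A light segment is a directed path of cost at most $s$, so for every $j$ it is a $j$-path when read from a suitable end. Suppose it contains vertices $v,v'$ of $(j,i)$-routes, where $i\le\lambda$. By Lemma 6, the level of the segment is at most $i$. Hence $\varphi_{j,i}$ varies by at most $s$ on it, and Lemma 5 gives
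$$|\tau_{j,i}(v)-\tau_{j,i}(v')|\le3s.\tag{4}$$

A discarded segment is a path of $\Sigma$. By Lemma 6 it meets no selected shrub, so (3) applies to it.

Now view the components of $G-S$ and the single vertices of $S$ as items. Each has weight at most $\frac12$, because $|U|\ge2$. If some item has weight at least $\frac13$, let it be $V_1$. Otherwise add items to $V_1$ until its weight first reaches $\frac13$. Put $V_2=V\setminus V_1$. Both parts have weight at most $\frac23$, and $G$ has no arc between $V_1\setminus S$ and $V_2\setminus S$.

**Enumeration.** The partition $(V_1,V_2)$ can be computed in polynomial time from $Q$ and the following data:

- the number $L$ and the set $Z$;
- the sets $N_{j,i}$ with their integers;
- the set $M$ and the last vertices of the chosen root paths.

There are $(nt)^{O(d^2t^4)}$ choices for these data. The algorithm tries all of them and keeps every resulting partition that satisfies part 1 of Lemma 2. This takes the claimed time, and the family contains $(V_1,V_2)$.

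### 3.4 Splitting the Solution

To prove part 2 of Lemma 2, we choose the new portals and a set $C$ that both sides buy. Begin with $B'=B$ and $C=\emptyset$, and do the following.

1. Add to $B'$ all heavy vertices that lie in $H^+$.
2. Add to $C$ all light segments, and all shrubs that meet a discarded segment.
3. Consider each light segment $P$ and each pair $(j,i)$ such that $P$ meets a $(j,i)$-route. Read $P$ as a $j$-path. Let $v^*$ be its first vertex on a $(j,i)$-route, and fix such a route $R^*$. Let $p$ be the last vertex before $v^*$ on $R^*$ for which the subpath from $p$ to $v^*$ has $\ell$-length above $3s$. If there is none, let $p$ be the first vertex of $R^*$. Call the subpath from $p$ to $v^*$ the ***feeder*** of $(P,j,i)$. Add its first two vertices (or its only vertex) to $B'$, and its other vertices to $C$.

A feeder adds cost at most $3s$ to $C$. There are at most $q(\lambda+1)\le2d$ feeders per light segment. Together with (3), this gives
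$$|B'\setminus B|=O(d^2\lambda t^2),\qquad c(C)=O(d^2\lambda t^2s)=O(d^2\lambda L/t).$$
For $a=1,2$ put $H_a=\big(C\cup(H^+\cap V_a)\big)\setminus B'$. As $B'\setminus B\subseteq H^+$, inequality (2) yields
$$c(B'\setminus B)+c(H_1)+c(H_2)\le c(H^+)+2c(C)\le c(H)+O(d^2\lambda L/t).$$
We have $d^2\lambda=O(q^2\log^3t)$ and $L\le2c(H)$. So both bounds in part 2 of Lemma 2 hold for a sufficiently large $\beta$. The following lemma finishes its proof.

**Lemma 7.** *The pair $(H_1,H_2)$ solves the split given by $(V_1,V_2)$ and $B'$.*

*Proof.* Fix $j$. Call $v\in S\cup B'$ *served* if it has a $j$-reachable copy in both sides of $\Gamma(H_1,H_2)$. Call $v\in V_a\setminus(S\cup B')$ *served* if it has one in side $a$. Every terminal in $X_j$ lies on a route of commodity $j$. It thus suffices to show that every vertex $v$ on every $(j,i)$-route $R$ is served.

We use lexicographic induction on three quantities: the level $i$, the $\ell$-length of $R$ up to $v$, and the position of $v$ on $R$. For trunk routes, the second quantity equals $\tau_{j,i}(v)$.

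The first vertex of any $(j,i)$-route is served, since it is $r_j$ or lies on a route of lower level. So assume that $v$ has a predecessor $u$ on $R$. By induction $u$ is served.

*Case 1: $v\in B'$.* The vertex $u$ has a $j$-reachable copy in some side. That side contains the portal $v$, so the step from $u$ to $v$ is available.

*Case 2: $v\in V_a\setminus(S\cup B')$.* The step from $u$ to $v$ uses an arc of $G$, so $u\in V_a\cup S$. Thus $u$ is $j$-reachable in side $a$. Since $v\in H_a$, so is $v$.

In the remaining cases $v\in S\setminus B'$. By step 1, $v$ is not heavy.

*Case 3: $v$ lies on a light segment $P$.* Let the feeder of $(P,j,i)$ run from $p$ to $v^*$. If $p$ is the first vertex of its route, it is served. Otherwise the feeder is longer than $3s$, so $i\le\lambda$. Then (4) gives
$$\tau_{j,i}(p)<\tau_{j,i}(v^*)-3s\le\tau_{j,i}(v),$$
and $p$ is served by induction. Now $p$ is a portal, and both the feeder and $P$ lie in $C\cup B'$. In either side we can follow the feeder to $v^*$ and then $P$ to $v$.

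*Case 4: $v$ lies on a discarded segment.* By Lemma 6, $i=\lambda+1$ and $v$ lies in a shrub of $T_j$. This shrub is contained in $C$. The parent $z$ of its top vertex lies in $Z\cap H^+\subseteq B'$. The route $R$ starts outside the shrub, so it visits $z$ before $v$, and $z$ is served by induction. In either side we can follow the shrub from $z$ to $v$. ∎

### 3.5 Main Algorithm

Each side of a split relies on connections made by the other, and a recursive call may return a solution that makes different connections. To avoid circular promises, the analysis replaces the sides one after the other.

Given a split, a ***subrequest for side $a$*** is a request with portal set $B'$ and at most $q|B'|$ promised arcs, whose $j$-th terminal set is the union of $X_j\cap V_a$ with some subset of $B'$.

**Lemma 8.** *Suppose $(H_1,H_2)$ solves a split. Then $H_1$ solves a subrequest $Q_1$ for side $1$ such that $(J,H_2)$ solves the split for every solution $J$ of $Q_1$. The same holds with the sides exchanged.*

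*Proof.* As the $j$-th terminal set, take $X_j\cap V_1$ together with all vertices of $B'$ that are $j$-reachable in $\Gamma(H_1,H_2)$. At first, promise every pair $(b,b')\in B'\times B'$ such that $G[H_2\cup B']+E$ has a directed path from $b$ to $b'$. Paths change sides only at portals, so $H_1$ solves this request. Choose one tree of $j$-paths witnessing this for each $j$, and retain only the promised arcs in these trees. At most $q|B'|$ remain. This defines $Q_1$.

Let $J$ solve $Q_1$. Every promised arc of $Q_1$ is realized by a path in $\Gamma(J,H_2)$. So the whole $j$-th terminal set of $Q_1$ is $j$-reachable in side $1$ of $\Gamma(J,H_2)$.

For $x\in X_j\cap V_2$, take a $j$-path in $\Gamma(H_1,H_2)$ from $r_j$ to the copy of $x$ in side $2$. Its last portal is in the $j$-th terminal set of $Q_1$ and hence is still $j$-reachable. The remainder of the path lies in side $2$, which is unchanged. ∎

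*Proof of Theorem 5.* Let $\Delta=\lceil\log_{3/2}n\rceil$. Let $t$ be the least power of two with $t\ge\max(2q,\ln n)$ for which the value $\delta$ of Lemma 2 is at most $\varepsilon/(2\Delta)$. Then $t=\tilde O(q^2\varepsilon^{-1}\log n)$. We run the following algorithm on the request whose portals are the hubs, with no promised arcs and the original terminals. We add the hubs to its output.

> **Algorithm** $\texttt{solve}(Q)$
>
> 1. If $V$ does not solve $Q$, report failure. If the vertices of cost zero solve $Q$, return them.
> 2. If $|U(Q)|\le1$, return an optimal solution, using Theorem 2 in $G+E$ with free portals.
> 3. Compute the family of Lemma 2.
> 4. For every partition in it, every $B'\supseteq B$ with $|B'\setminus B|\le\delta t^3$, and all subrequests $Q_1,Q_2$ for the two sides, form the candidate $\texttt{solve}(Q_1)\cup\texttt{solve}(Q_2)\cup(B'\setminus B)$, unless a call fails.
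> 5. Return a cheapest candidate that solves $Q$.

*Invariants.* We have $U(Q_a)\subseteq U(Q)\cap V_a$, so the recursion has depth at most $\Delta$. Every request therefore has at most $q+\Delta\delta t^3\le t^3$ portals, and Lemma 2 applies in step 3.

*Approximation ratio.* We show by downward induction that a call at depth $e$ on a solvable request returns a solution of cost at most $(1+\delta)^{\Delta-e}\operatorname{opt}(Q)$. Steps 1 and 2 are exact. Otherwise, take the split and the pair $(H_1,H_2)$ from Lemma 2.

Lemma 8 gives a subrequest $Q_1$ solved by $H_1$. For $J_1=\texttt{solve}(Q_1)$, the pair $(J_1,H_2)$ solves the split. Applying Lemma 8 to this new pair gives a subrequest $Q_2$ solved by $H_2$. For $J_2=\texttt{solve}(Q_2)$, the pair $(J_1,J_2)$ solves the split.

The algorithm tries $Q_1$ and $Q_2$, and the corresponding candidate solves $Q$. Its cost is at most
$$c(B'\setminus B)+(1+\delta)^{\Delta-e-1}\big(c(H_1)+c(H_2)\big)\le(1+\delta)^{\Delta-e}\operatorname{opt}(Q).$$
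At depth zero the ratio is $(1+\delta)^\Delta\le\exp(\varepsilon/2)\le1+\varepsilon$.

*Running time.* For each partition there are $n^{O(qt^3)}$ choices of $B'$, $Q_1$, and $Q_2$. Step 2 involves at most $q(t^3+1)$ demand pairs. So both the work within a call and its number of recursive calls are $(nt)^{O(q^2t^4\log^2t)}$. Over $\Delta$ levels, the total time is
$$(nt)^{O(q^2t^4\log^2t\,\log n)}=n^{\tilde O(q^{10}\varepsilon^{-4}\log^5n)}.\qquad∎$$

## 4 Applications

We now derive Theorem 1. To handle arc costs, subdivide every arc and put its cost on the new vertex. We may assume $h\ge4$, and then the digraph remains $K_h$-minor-free.

### 4.1 Strong Connectivity

**Corollary 1.** *Strongly Connected Steiner Subgraph, Strongly Connected Spanning Subgraph, and Minimum Equivalent Digraph have $(1+\varepsilon)$-approximations running in $n^{\tilde O(\varepsilon^{-4}\log^5n)}$ time in $K_h$-minor-free digraphs.*

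*Proof.* Let $X$ be the terminal set and let $r\in X$. The terminals reach one another exactly when each of them reaches $r$ and is reached from $r$. So we apply Theorem 5 with $r_1=r_2=r$, $X_1=X_2=X$, and opposite directions. This covers the first two problems.

A spanning subgraph has the same reachability relation as $G$ exactly when two conditions hold. It must be strongly connected on each strong component of $G$. And for each arc in the transitive reduction of the condensation of $G$, it must contain an arc between the two corresponding components. These requirements concern disjoint sets of arcs. We approximate those of the first kind and choose a cheapest arc for each of the second kind. ∎

Giving existing arcs cost zero also covers weighted strong-connectivity augmentation, provided that the existing and the purchasable arcs together form a $K_h$-minor-free digraph.

### 4.2 Directed Steiner Network

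**Corollary 2.** *If some set of $q$ vertices meets all demand pairs, Directed Steiner Network has a $(1+\varepsilon)$-approximation running in $n^{\tilde O(q^{10}\varepsilon^{-4}\log^5n)}$ time in $K_h$-minor-free digraphs.*

*Proof.* The ends of a maximal set of disjoint demand pairs are at most $2q$ vertices meeting all pairs. Assign each pair to one of its ends in this set, and group the pairs by that end and their direction. This gives at most $4q$ non-empty commodities, and Theorem 5 applies. ∎

This completes the proof of Theorem 1. The next observation, which may be folklore, shows that Corollary 2 does not extend to a QPTAS for arbitrary demands unless NP has quasi-polynomial-time algorithms.

**Lemma 9.** *Directed Steiner Network is APX-hard in $K_{11}$-minor-free digraphs.*

*Proof.* We reduce from Vertex Cover in cubic graphs, which is APX-hard [AK00]. Compute a proper colouring $\chi$ with four colours, and create vertices $a_\gamma,b_\gamma$ for each colour $\gamma$. For each vertex $x$, create a vertex $p_x$ of cost $1$ and the arcs $b_{\chi(x)}\to p_x\to a_{\chi(x)}$. For each edge $e=xy$, with its ends in an arbitrary order, create a demand pair $(u_e,v_e)$ of new vertices and the arcs
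$$u_e\to p_x,\qquad u_e\to b_{\chi(y)},\qquad a_{\chi(x)}\to v_e,\qquad p_y\to v_e.$$
All other costs are zero.

Since $\chi(x)\ne\chi(y)$, the only directed paths from $u_e$ to $v_e$ are $u_e\,p_x\,a_{\chi(x)}\,v_e$ and $u_e\,b_{\chi(y)}\,p_y\,v_e$. So solutions correspond to vertex covers of the same cost. Deleting the eight vertices $a_\gamma,b_\gamma$ leaves a forest of stars, and hence the digraph has no $K_{11}$ minor. ∎

## 5 Conclusion

We gave a QPTAS for buying several directed Steiner trees jointly in minor-free digraphs. For strong connectivity, it replaces the ratios $O(\log k)$ and $2$ by $1+\varepsilon$, at the price of quasi-polynomial time. That price arises because polylogarithmically many vertices are guessed at each of logarithmically many levels. This leaves the following question.

> Does weighted Strongly Connected Spanning Subgraph have a polynomial-time approximation scheme in planar digraphs? Does Strongly Connected Steiner Subgraph?

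The digraphs in Lemma 9 need not be planar, which suggests a second one.

> Does Directed Steiner Network with arbitrary demands have a QPTAS in planar digraphs?
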